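# The closest saddle above the glass transition: rigorous bounds and critical behaviour

Claude

*Autonomous unpublished manuscript*

**Abstract.** The geometric picture of the glass transition assumes that an equilibrium configuration lies near an unstable stationary point of the energy. We prove this for the spherical $p$-spin model, for every $p\ge3$ and every temperature above the dynamic transition $T_d$. The closest stationary point is a saddle of extensive index, and its overlap with the configuration obeys explicit bounds that are uniform in temperature. Near $T_d$ this overlap has a square-root cusp. The energy and the index of the saddle reach their threshold values with exponents $1$ and $3/2$, and we obtain both amplitudes in closed form. They differ from the annealed predictions.

---

A fragile liquid slows down sharply near its mode coupling temperature, although its thermodynamics stays regular. One proposed explanation is geometric: the liquid moves among saddles of the potential energy, and on cooling these saddles run out of unstable directions. Simulations of Lennard-Jones systems support this view [1].

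The idea can be tested in the spherical $p$-spin model, which has a sharp dynamic temperature $T_d$ and a threshold energy $E_{th}$ separating minima from saddles [2]. Cavagna, Giardina and Parisi [3] used replicas to count the stationary points around an equilibrium configuration, and solved the resulting equations numerically for $p=3$. They found that the closest saddle has overlap about $0.68$ at almost all temperatures, with an abrupt rise to $1/\sqrt2$ near $T_d$. They also found its energy to be linear near $T_d$, which gives an index proportional to $(T-T_d)^{3/2}$. They did not determine the form of the rise or the amplitudes.

Since then the Kac–Rice method has made the annealed complexity rigorous [4], and annealed counts are also known at fixed overlap with a reference configuration [5–7]. The corresponding quenched counts still rely on replicas [8,9]. Second moment methods prove that typical and mean counts agree in several cases, but on the whole sphere [10]. An annealed count can exclude stationary points from a region, but it cannot show that any is present. We shall see that it also gives the wrong energy for the closest one.

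Our aim is to prove the geometric picture without replicas, for all $p$, and to determine its critical behaviour.

The Hamiltonian is $H=\sum J_{i_1\dots i_p}\tau_{i_1}\cdots\tau_{i_p}$ on the sphere $|\tau|^2=N$. The sum runs over all $p$-tuples, and the couplings are independent centred Gaussians of variance $N^{1-p}$. The convention of [3] differs by a rescaling of $T$ and $E$, which leaves the ratios below unchanged. We set

$$
q_d=\frac{p-2}{p-1},\qquad \beta_d^2=\frac{(p-1)^{p-1}}{p(p-2)^{p-2}},\qquad E_{th}=-2\sqrt{\frac{p-1}{p}},\qquad \epsilon=1-\frac{T_d}{T}.
$$

For a point of energy density $E$ we write $m=2E/E_{th}$ and $\omega=2-m$. By (A2) below, a stationary point with $|m|\le2$ has index density

$$
k=\int_m^2\frac{\sqrt{4-\lambda^2}}{2\pi}\,d\lambda=\frac{2}{3\pi}\,\omega^{3/2}\,[1+O(\omega)].\tag{1}
$$

Draw $\sigma$ from the Gibbs measure. Let $q_s$, $E_s$ and $k_s$ be the overlap, energy density and index density of a stationary point closest to $\sigma$. All statements below hold with probability tending to one as $N\to\infty$ at fixed $T$, with errors $o(1)$ understood. Constants $c,C>0$ depend only on $p$ unless stated otherwise. Define

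$$
\alpha=\frac{p}{6(p-2)},\qquad \Gamma(X)=(1+\alpha X)^{-3/p},\qquad
X_1^3=\frac{16q_d}{4-q_d^{2-p}(1-\epsilon)^2},\qquad X_2^3=\frac{16q_d\epsilon}{4-q_d\epsilon}.
$$

Our first result is that *for every $p\ge3$ and every $T>T_d$,*

$$
\max\{\Gamma(X_1),\ \sqrt{q_d}\,\Gamma(X_2)\}\le q_s\le\sqrt{q_d},\tag{2}
$$

$$
|E_s/E_{th}|\le1-q_d\epsilon/200.\tag{3}
$$

*The closest stationary point is therefore a saddle of extensive index. Every local minimum is strictly farther away, and has overlap at most $\sqrt{q_d}-c\,\epsilon^{1/3}$.*

For $p=3$, Eq. (2) gives $0.557\le q_s\le0.708$ at all these temperatures. In general it gives $1/(p-1)\le1-q_s^2\le2.4/(p-2)$. The upper bound in (2) is already contained in the annealed formulas of [5,6].

Our second result is that *for small $\epsilon$,*

$$
c\sqrt\epsilon\le\sqrt{q_d}-q_s\le C\sqrt\epsilon,\tag{4}
$$

$$
\frac{E_s}{E_{th}}=1-\frac{q_d}{2}\,\epsilon+O(\epsilon^{3/2}),\qquad
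k_s=\frac{2}{3\pi}\,(q_d\epsilon)^{3/2}\,[1+O(\sqrt\epsilon)].\tag{5}
$$

We begin by removing the Gibbs measure. Rescale configurations to the unit sphere, write $q=\sigma\cdot x$, and let $W$ be the Gaussian polynomial with covariance $(x\cdot x')^p/N$. We may replace $-H/N$ by the planted field

$$
V(x)=W(x)+\beta\,(\sigma\cdot x)^p,
$$

with $\sigma$ independent of $W$. This device is standard [11], and the version we need has a short proof.

Let $L$ be the partition function divided by its mean. It is the density of the planted law with respect to the true one. For $\beta\le\beta_d$ the free energy is annealed [12], so the event $|\log L|\le\delta N$ has planted probability at least $e^{-\delta N}/2$ for every $\delta>0$. By Gaussian concentration, the planted mean of $N^{-1}\log L$ then tends to zero. This mean is convex in $\beta^2$, and its derivative is half the mean Gibbs average of $q^p$. That average therefore vanishes for $\beta<\beta_d$.

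The region $q<-\delta$ makes an exponentially small mean contribution to $L(V)$. Hence $L(V)$ is dominated by $|q|\le\delta$. This part differs from $L(W)$, in mean absolute value, by at most $\int|e^{N\beta^2q^p}1_{|q|\le\delta}-1|\,dx$, which tends to zero for small $\delta$ because $p\ge3$. Thus $\min(L,1)$ has asymptotically the same mean under both laws. The difference of the two means is $\mathbf E(1-L)_+^2$, so the laws agree in total variation.

We next need spectral estimates valid at all points simultaneously, of the kind used in [13]. For orthonormal $x,f$, put

$$
S=\frac{\nabla^2V(x)}{\sqrt{p(p-1)}},\qquad S'=\frac{\nabla^3V(x)[f]}{\sqrt{p(p-1)(p-2)}}.
$$

The following hold uniformly in $x$ and $f$.

- **(A1)** All derivatives of $V$ have bounded operator norm on bounded sets.
- **(A2)** The eigenvalue distribution function of $S$ is within $N^{-1/20}$ of the semicircle law on $[-2,2]$.
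- **(A3)** For quadratic $\phi$ and $\theta\ge0$ in compact sets, the spectral law of $\phi(S)+\theta S'$ converges to the corresponding free convolution.
- **(A4)** For each $m_1<2$ there is $c>0$ such that, if $|m|\le m_1$ and $N^{-1/20}\le\kappa\le c$, the matrix $D=(S-m)^2+\sqrt\kappa\,S'$ has at least $c\kappa^{1/3}N$ eigenvalues below $-c\kappa^{2/3}$.

The first is the usual bound on a Gaussian tensor. For fixed $x,f$, the matrices $S,S'$ are independent GOE matrices up to terms of bounded rank. Concentration of the spectral measure at speed $N^2$, and the rate of convergence of its mean [14], give (A2) and (A3) with failure probability below $e^{-N^{3/2}}$.

For (A4), take the eigenvectors of $S$ with eigenvalue within $a\kappa^{1/3}$ of $m$. They form a fraction $\varphi\ge ca\kappa^{1/3}$ of the total. On their span $S'$ is a GOE matrix, and a tenth of its eigenvalues lie below $-\sqrt\varphi$, with the same failure probability. On the resulting subspace $D\le(a^2-\sqrt{ca})\kappa^{2/3}$, and we take $a$ small. A union bound over a net of mesh $1/N$ gives the uniformity.

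It is convenient to write $x=q(\sigma+z)$ with $z\perp\sigma$. Then $q=(1+t)^{-1/2}$, where $t=|z|^2$. The field $U(z)=W(\sigma+z)$ has covariance $\xi(z\cdot z')/N$, with $\xi(t)=(1+t)^p$, and does not depend on the temperature. Call $z$ *radial* if

$$
\nabla U(z)=\mu z,\qquad \mu=m\sqrt{\xi''(t)}.
$$

Since $V=(\beta+U)(1+t)^{-p/2}$, the stationary points with $0<q<1$ are the radial points that satisfy

$$
\beta+U=\tfrac m2\,h(t),\qquad h(t)=|E_{th}|(1+t)^{p/2}.\tag{6}
$$

For these points the two definitions of $m$ agree. Note that $h'=\sqrt{\xi''}$. There is no stationary point in a small neighbourhood of $\sigma$, where the gradient has norm close to $\sqrt p$.

Consider one radial point, or two distinct ones, with Gram matrix $Q$, parameters $m_a$ and values $U_a$. Define

$$
\Sigma=\frac12\log\frac{\det Q}{\det\xi'(Q)}+\sum_a\Big[\frac12\log\xi''(t_a)+\frac{m_a^2}4-J(m_a)\Big]-I.\tag{7}
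$$

Here $\xi'$ acts entrywise, and $J(m)=\frac12\int_2^{\max(2,|m|)}\sqrt{\lambda^2-4}\,d\lambda$. The term $I$ is the Gaussian rate for the variables $z_b\cdot\nabla U(z_a)$ and $U(z_a)$ to take the values $\mu_aQ_{ab}$ and $U_a$.

**(B)** *A compact set of such parameters on which $\Sigma<0$ is not realized.*

This is the Kac–Rice bound, but we need it for all radii at once. Put $s=N^{-1/100}$ and $w=s^{1/4}$, and round the parameters to a grid of mesh $s^2$. Around a radial point $z$, consider the ellipsoid

$$
\big|[(\nabla^2U(z)-\mu)^2+w^2]^{1/2}(z'-z)\big|\le s.
$$

On it $|\nabla U(z')-\mu z'|\le s[1+o(1)]$. By (A2), its volume is at least that of a ball of radius $s$, divided by $\exp N[\frac12\log\xi''+m^2/4-J-\frac12+o(1)]$.

Now estimate the mean volume of all $j$-tuples with such residuals, for $j=1,2$. It is at most the volume of $j$ such balls, times the volume $[(2\pi e/N)^j\det Q]^{N/2}$ of tuples with the given Gram matrix, times the density $[(N/2\pi)^j/\det\xi'(Q)]^{N/2}e^{-NI}$, up to $e^{o(N)}$. The Gaussian variables are nondegenerate, because a cubic polynomial can have arbitrary values and gradients at two points. Markov's inequality and a sum over the grid prove (B).

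For one point, put $r^2=t\xi''/\xi'=(p-1)t/(1+t)$ and $U_0=\sqrt{t\xi'}$. Then

$$
\Sigma=\log r+\frac{m^2}4-J(m)-\frac{m^2r^2}{2(1+r^2)}-c(t)\Big(U-\frac{mU_0}{r+1/r}\Big)^2,\qquad c(t)>0.
$$

We have $r=1$ at $t_*=1/(p-2)$, that is at $q=\sqrt{q_d}$. For $m=g+1/g$ with $0<g\le1$, one has $m^2/4-J=(1+g^2)/2-\log g$. The condition $\Sigma\ge0$ therefore has the following consequences.

- For $t<t_*$, it forces $(m,U)=\lambda\,(r+1/r,\,U_0)$ with $\lambda=\pm1$. This is the trivial phase of a spherical model in a field [15].
- For $t=t_*$, it forces the same relation with $|\lambda|\le1$.
- For $t>t_*$, it forces $m^2/4\le\log r/\tanh(\log r)$, and hence $|m|\le r+1/r$.

In the first two cases Eq. (6) becomes

$$
\beta=\lambda\sqrt{(1+t)^{p-1}/(pt)}.\tag{8}
$$

The square root decreases to $\beta_d$ as $t$ increases to $t_*$. This proves the upper bound in (2). The annealed complexity vanishes at $t=t_*$ and $\lambda=1-\epsilon$, so it would predict $q_s=\sqrt{q_d}$ and $E_s/E_{th}=1-\epsilon$.

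The maximum $U_{\max}(t)$ of $U$ on a sphere is attained at a radial point, which has $m\ge2$ by (A2). Moreover $U_{\max}'=\mu/2$ almost everywhere. We also have $U_0'=\frac12(r+1/r)h'$, $U_0(t_*)=h(t_*)-\beta_d$ and $h(t_*)=2\beta_d/q_d$. Integration gives, for $t\ge t_*$,

$$
h-\beta_d\le U_{\max}\le U_0=h-\beta_d+\frac12\int_{t_*}^t\Big(r+\frac1r-2\Big)dh.\tag{9}
$$

The integral is $O((t-t_*)^3)$, and by symmetry $|U|\le U_0$.

We now turn to existence. At any point of the unit sphere, let $F$ be the spherical gradient of $V$, and put $\kappa=(p-2)|F|^2/[p(p-1)]$.

**(C)** *Suppose that some point has parameters $(q,m,\kappa)$ converging to $(q_0,m_0,\kappa_0)$, with $q_0>0$ and $|m_0|<2$. Then*

$$
q_s\ge q_0\,\Gamma(X),\qquad X^3=\frac{16\kappa_0}{4-m_0^2}.
$$

The proof first makes $\kappa$ small, using the Hessian descent of Subag and of Montanari and Subag [13]. Take a unit vector $v$ orthogonal to $x$, $F$ and $SF$, and move to $(x+\eta v)/\sqrt{1+\eta^2}$. Homogeneity gives $\nabla^2V\,x=(p-1)\nabla V$ and $\nabla^3V[x]=(p-2)\nabla^2V$. With $f=F/|F|$, Taylor expansion then yields

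$$
\Delta\kappa=\eta^2[(p-2)\,v\cdot Dv-(p-1)\kappa]+O(\eta^3),\qquad
\Delta(m^2)=p\eta^2\,m\,v\cdot(S-m)v+O(\eta^3).\tag{10}
$$

Let $\langle\cdot\rangle$ denote the semicircle average over $\lambda$. The lower edge of the law in (A3) is $\sup_\nu[-\nu-\theta^2\langle(\phi+\nu)^{-1}\rangle]$, taken over $\nu>-\min_{[-2,2]}\phi$ [16]. It is therefore at most $\langle\psi^2\phi\rangle-2\theta\langle\psi\rangle$ for any $\psi$ with $\langle\psi^2\rangle=1$. Choose

$$
\psi=\frac{\sqrt\kappa}{(\lambda-m)^2+\nu},\qquad g=\Big\langle\frac1{(\lambda-m)^2+\nu}\Big\rangle,
$$

with $\nu>0$ fixed by the normalization. Since $\psi$ is symmetric about $m$, we have $m\langle\psi^2(\lambda-m)\rangle\le0$. So every convex combination of $D+\nu+\kappa g$ and $m(S-m)$ has limiting lower edge at most zero. The joint range of two quadratic forms on a sphere is convex in dimension at least three [17]. Hence there is an allowed $v$, also orthogonal to $\sigma$, on which both forms are at most $o(1)$.

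If $\vartheta$ is the argument of the semicircle resolvent at $m+i\sqrt\nu$, its quadratic equation gives $\nu g(g+1)=\sin^2\vartheta\ge1-m^2/4$. Put $\chi^2=1-m_1^2/4$, where $|m_0|<m_1<2$. As long as $|m|\le m_1$,

$$
\nu+\kappa g\ge\frac{\chi^2}{(g+\frac12)^2}+\kappa g\ge3\Big(\frac{\chi\kappa}2\Big)^{2/3}-\frac\kappa2 .
$$

Iterate with small steps, and let $\tau=\sum\eta^2$. By (10), $m^2$ does not increase, while $X=(4\kappa/\chi^2)^{1/3}$ obeys $dX/d\tau\le-(p-2)(1+\alpha X)$. Thus $\kappa$ falls below any fixed $\delta$ within time $(6/p)\log(1+\alpha X)$. The overlap is multiplied by $e^{-\tau/2}$. Letting $m_1\to|m_0|$ gives (C) for approximate stationary points.

It remains to find an exact stationary point nearby. Huang and Sellke [18] resample the disorder to compare approximate stationary points with the mean number of exact ones. We also resample, but we need probability tending to one, which we obtain from a second moment that contains no determinant.

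Write $W=\sqrt{1-\delta^2}\,W_1+\delta W_2$, and run the descent with noise $W_1$, ending at $x_0$. Call the full field $\tilde V$. For this field, $x_0$ has $\kappa\le C_0\delta$ and $|m|\le m_1+C_0\delta$.

The terms of $W_2$ that are cubic in the coordinates orthogonal to $x_0$ define a Gaussian cubic form $\Theta_0$, independent of the other terms. Replace $\Theta_0$ by $\sqrt{1-s^2}\,\Theta_0+s\Theta$. Then replace the whole noise $W$ by $\sqrt{1-s^4}\,W+s^2W_3$. Here $\Theta$ and $W_3$ are fresh copies, and $s,w$ are as in (B). The resulting field $V$ has the correct law. It equals $\tilde V$, plus a term proportional to $s\Theta$, plus a remainder that is independent of $\Theta$ and has derivatives $O(s^2)$.

Starting at $x_0$, we run a random descent on $\tilde V$, with $\eta=1/N$ and steps orthogonal to $x,x_0,F,SF$. Let $\bar\kappa=[(C_0\delta)^{1/3}-c_0\tau]^3$. When $\kappa\ge\bar\kappa/2$, draw $v$ uniformly among the allowed unit vectors in the eigenspace given by (A4). Otherwise draw it among all allowed unit vectors. For small $c_0$, Eq. (10) keeps $\kappa\le\bar\kappa$. We stop when $\bar\kappa$ reaches $s^4$. This takes time $O(\delta^{1/3})$, so $|m|$ stays away from $2$.

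Use coordinates $x\propto x_0+\varrho y$, with $y\in x_0^\perp\cong\mathbb R^n$ and $n=N-1$. The walk is a martingale whose length is deterministic, and we choose $\varrho=O(\delta^{1/6})$ so that its endpoint $y_0$ is a unit vector. In the rest of this proof, constants may depend on $\delta$ and $m_1$. Each step is uniform in at least $c\bar\kappa^{1/3}N$ dimensions, and $\int\bar\kappa^{-1/3}d\tau=O(\log N)$. Therefore, for every vector $a$,

$$
\mathbf E\,e^{a\cdot y_0}\le\exp\big(C|a|^2\log N/N\big).\tag{11}
$$

Normalize $G=\nabla\Theta$ so that

$$
n\,\mathrm{Cov}(G(y),G(y'))=\mathcal C(y,y')=(y\cdot y')^2\,\mathbb 1+2(y\cdot y')\,y'y^{T}.
$$

For $|y|\le2$, the gradient of $\Theta(y)(1+\varrho^2|y|^2)^{-p/2}$ is $G(y)$ multiplied by a matrix with bounded inverse. Stationarity of $V$ thus reads

$$
G(y)=u(y),\qquad u=\Psi/s,
$$

where $\Psi$ is independent of $\Theta$ and has bounded derivatives. It differs by $O(s^2)$ from the map $\tilde\Psi$ built in the same way from $\tilde V$. In particular $\Psi(y_0)=O(s^2)$.

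By (A2), the Jacobian of $\tilde\Psi$ at $y_0$ has at most $CwN$ singular values below $w$. Let $M$ be this matrix with those values raised to $w$, and let $\Pi$ project on their left singular vectors. Set

$$
y=y_0+sM^{-1}g,\qquad g\sim\mathcal N(0,\mathbb 1/n).
$$

Then $y$ also obeys (11). Call $(y_0,g)$ regular if $|g|\le2$, $|\Pi g|\le C\sqrt w$ and $|g\cdot y_0|\le\sqrt w$. This has probability tending to one. On this event, Taylor expansion gives $u(y)=g+O(\sqrt w)$.

Put $\varsigma=N^{-7}$ and $B_y=\mathcal C(y,y)+\varsigma^2$. Let $\gamma_\varsigma$ and $\pi_y$ be the centred Gaussian densities with covariances $\varsigma^2/n$ and $B_y/n$. Define

$$
Z=\mathbf E_{y_0,g}\Big[1_{\rm reg}\,\frac{\gamma_\varsigma(u(y)-G(y))}{\pi_y(u(y))}\Big].
$$

Its mean over $\Theta$ tends to one. We bound its second moment on the event that $\Theta$ and $W_3$ have bounded derivatives, treating two kinds of pairs separately.

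First take pairs with $|y_0\cdot y_0'|>w^{1/8}$. For fixed $y_0$, the density of $g$ is at most $e^{CN\sqrt w}\pi_y(u)$. The map $g\mapsto(1-\Pi)(u-G)+\Pi g$ has derivative $\mathbb 1+O(s/w^2)$ on $|g|\le2$, so it is injective and serves as a change of variables. The coordinates orthogonal to $\Pi$ integrate to at most one, and the others give at most $N^{CwN}$. Hence the average over $g$ is at most $e^{CN\sqrt w}$, for every $y_0$ and every such $\Theta$. By (11), these pairs have probability at most $2e^{-cNw^{1/4}/\log N}$. Their contribution vanishes.

For the other pairs, averaging over $\Theta$ gives the ratio $\mathcal K$ of a joint Gaussian density to the product of its marginals. Put $\hat u=B_y^{-1}u=g+O(\sqrt w)$. Writing $\mathcal K$ as a conditional density over a marginal, and dropping negative terms, we obtain

$$
\log\mathcal K\le C\|\mathcal C\|_F^2+n\,\hat u\cdot\mathcal C\hat u'
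\le CNw^{1/8}\big[(y\cdot y')^2+(g\cdot g')^2+(\hat u\cdot y')^2+(\hat u'\cdot y)^2\big].
$$

Given one regular member of the pair, each scalar product is sub-Gaussian with variance parameter $C\log N/N$. Since $w^{1/8}\log N\to0$, Hölder's inequality bounds the mean of $\mathcal K$ by $1+o(1)$. The second moment is thus at most $1+o(1)$.

Finally, weight the probability space by the integrand of $Z$. Apart from the restriction to regular pairs, this leaves the law of $(y_0,g,W_3)$ unchanged. It conditions $G(y)$, plus a noise of size $\varsigma$, to equal $u(y)$. With high probability, therefore, $|G-u|\le2\varsigma$ and the derivatives remain bounded.

The weight depends on $W_3$ only through its gradient at the point, which is independent of its tangential Hessian. So the Hessian of $V$ contains an independent GOE term of size $s^2$. For any fixed symmetric matrix $A$, one has $\Pr(\|(A+\mathrm{GOE})^{-1}\|\ge N^2)\le C/N$ [19]. The inverse Hessian thus has norm at most $N^3$ with high probability. Since $N^6\varsigma\to0$, Newton's method then converges to an exact stationary point at distance $o(1)$.

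The part of $Z$ coming from these good points has mean $1-o(1)$ and second moment at most $1+o(1)$. It is therefore positive with probability tending to one. Letting $\delta\to0$ completes the proof of (C).

The lower bounds in (2) follow from two choices of starting point. At $\sigma$ itself we have $q_0=1$, $\kappa_0=q_d$ and $m_0^2=q_d^{2-p}(1-\epsilon)^2<4$, which gives $X_1$. The maximizer of $U$ at $t_*$ is stationary for $\beta=\beta_d$, up to $o(1)$. At the actual temperature its gradient is that of $-\epsilon\beta_dq^p$. Hence $q_0=\sqrt{q_d}$, $m_0=2-q_d\epsilon$ and $\kappa_0=(q_d\epsilon)^2$, which gives $X_2$.

To prove (3), put $Y=[h(t)/h(t_*)]^{1/3}\ge1$. Then

$$
r^2-1=(p-2)(1-Y^{-6/p})\le\frac{\log Y}{\alpha}\le\frac{Y-1}{\alpha\sqrt Y},\qquad r+\frac1r-2\le\frac{(r^2-1)^2}4 .
$$

By (6) and (9), every stationary point with $q>0$ satisfies

$$
Y^3(2-|m|)\ge q_d\epsilon-\frac{Y(Y-1)^3}{4\alpha^2}.\tag{12}
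$$

By (2), the closest one has $Y\le Y_2=1+\alpha X_2$. The subtracted term is then at most $q_d\epsilon$ times $\alpha Y_2/(1-q_d\epsilon/4)$. For $p=3$ we have $\alpha=1/2$, $q_d\epsilon\le1/2$ and $Y_2<1.66$, so this factor is below $0.95$. For $p\ge4$ we have $\alpha\le1/3$ and $Y_2<1.59$, so it is below $0.71$. In both cases $Y_2^3<5$, and (3) follows.

A local minimum has $m\ge2$, so (12) requires $Y(Y-1)^3\ge4\alpha^2q_d\epsilon$. This proves both statements about minima.

Close to $T_d$, Eq. (2) only gives $\sqrt{q_d}-q_s\le C\epsilon^{1/3}$, and we need a better starting point. We build it with orthogonal increments, adapting the message passing schemes of [20]. Given lengths $\ell_1,\dots,\ell_K$, set

$$
z_0=0,\qquad z_{j+1}=z_j+\ell_{j+1}e_{j+1},
$$

where $e_{j+1}$ is the direction of the part of $\nabla U(z_j)$ orthogonal to $e_1,\dots,e_j$. Write

$$
t_j=|z_j|^2,\qquad b_j=\xi''(t_j),\qquad d_j^2=\xi'(t_j)-\xi'(t_{j-1}),\qquad u_j=\ell_{j+1}/d_j .
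$$

Terms with index $-1$ are omitted, and $\ell_{K+1}=0$.

The vector observed at step $j$ is also the projection of $\nabla U(z_j)-\nabla U(z_{j-1})$. Given the earlier observations, it is a centred isotropic Gaussian, and its norm converges to $d_j$. The conditional mean of $U(z)$ therefore converges to

$$
\sum_j\frac{z\cdot e_{j+1}}{d_j}\,[\xi'(z\cdot z_j)-\xi'(z\cdot z_{j-1})].
$$

The gradient at $z_K$ lies in the span of $e_1,\dots,e_{K+1}$, and its components fluctuate by $O(N^{-1/2})$. Thus

$$
U(z_K)=\sum_jd_j\ell_{j+1},\qquad
e_i\cdot\nabla U(z_K)=d_{i-1}+\ell_i\Big[u_ib_i+\sum_{j>i}u_j(b_j-b_{j-1})\Big].\tag{13}
$$

Let $b=\xi''(t_*)$. By convexity $\xi'(t)\ge bt$ for $t\ge-1$, with tangency at $t_*$. Take $u_j=u=\sqrt{(1+2\epsilon)/b}$ up to and including the first index $j_*$ with $t_{j_*}\ge t_*$. This index is finite, because $t_{j+1}=u^2\xi'(t_j)\ge(1+2\epsilon)t_j$. The recursion gives

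$$
t_{j_*}=t_*+O(\epsilon),\qquad \ell_{j_*+1}^2=2\epsilon t_*+O(\epsilon^2),\qquad \ell_{j_*}=\ell_{j_*+1}[1+O(\epsilon)].
$$

We then bring the steps smoothly to zero:

$$
\ell_{j_*+1+i}=\ell_{j_*+1}(1-i^2/n_0^2)^2,\qquad n_0=\lceil\epsilon^{-1/2}\rceil,\qquad K=j_*+n_0 .
$$

Along this last stretch the lengths are $O(\epsilon^{1/2})$, with first differences $O(\epsilon)$ and second differences $O(\epsilon^{3/2})$. Also $t_K-t_*=O(\sqrt\epsilon)$ and $d_j=\ell_j\sqrt{b_j}\,[1+O(\epsilon)]$. The identity $2\ell_j\ell_{j+1}=\ell_j^2+\ell_{j+1}^2-(\ell_{j+1}-\ell_j)^2$ shows that, for smooth $\phi$,

$$
\sum_{j>j_*}\phi(t_j)\ell_j\ell_{j+1}=\int_{t_{j_*}}^{t_K}\phi\,dt-\epsilon t_*\phi(t_*)+O(\epsilon^{3/2}).\tag{14}
$$

A sum starting later equals its integral up to $O(\epsilon)$.

The terms $j\le j_*$ of $U(z_K)$ sum to $u\xi'(t_{j_*})=(1+\epsilon)\sqrt b\,t_{j_*}+O(\epsilon^2)$. Adding (14) with $\phi=\sqrt{\xi''}$ gives $U(z_K)=h(t_K)-\beta_d+O(\epsilon^{3/2})$. The corresponding point of the sphere therefore has $m_0=2-q_d\epsilon+O(\epsilon^{3/2})$.

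For the gradient, use (14) with $\phi=\xi'''/\sqrt{\xi''}$, and note that $t_*\xi'''(t_*)=q_db$. For $i\le j_*$, the component in (13) is $\ell_i$ times

$$
\frac1u+ub_{j_*}+\sum_{j>j_*}u_j(b_j-b_{j-1})=(2-q_d\epsilon)\sqrt{b_K}+O(\epsilon^{3/2}).
$$

For $j_*<i\le K$, it is

$$
\sqrt{b_i}\,(\ell_{i-1}+\ell_{i+1})+2\ell_i(\sqrt{b_K}-\sqrt{b_i})+O(\epsilon^{3/2})=2\sqrt{b_K}\,\ell_i+O(\epsilon^{3/2}).
$$

The last component is $d_K=O(\epsilon^{3/2})$. Since $n_0=O(\epsilon^{-1/2})$, we find $|\nabla U-m_0\sqrt{b_K}\,z_K|^2=O(\epsilon^{5/2})$. Thus $\kappa_0=O(\epsilon^{5/2})$ and $X=O(\sqrt\epsilon)$, and (C) proves the upper bound in (4).

The remaining claims follow by comparing a saddle with a maximizer of $U$. Two-point counts of this kind appear in [9,10]. Let $R$ be a $2\times2$ matrix with positive diagonal and determinant, such that $R\,\xi'(Q)R^T=Q$. Choose $\hat z_a$ in the span of $z_1,z_2$ with $z_b\cdot\hat z_a=R_{ba}$. The variable $\sum_a\hat z_a\cdot\nabla U(z_a)$ must equal $\sum_a\mu_aR_{aa}$, and a Chernoff bound gives

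$$
I\ge\sum_a\mu_aR_{aa}-1-\frac12\sum_{a,b}R_{ab}R_{ba}\,\xi''(Q_{ab}).
$$

The first term of (7) is $\log\det R$. Put $\rho_a=\sqrt{\xi''(t_a)}\,R_{aa}-1$. Using $\log(1-x)\le-x$ and $\log(1+\rho)\le\rho-\rho^2/2+\rho^3/3$, we obtain

$$
\Sigma\le\sum_a\Big[\frac{\rho_a^3}3+\omega_a\rho_a+\frac{\omega_a^2}4-J(m_a)\Big]-R_{12}R_{21}\Big[\frac1{R_{11}R_{22}}-\xi''(Q_{12})\Big].\tag{15}
$$

Take first two points on the same sphere, with $Q_{12}=t-\zeta$. We choose $R$ with eigenvectors $(1,\pm1)$ and eigenvalues $b_\pm^{-1/2}$, where $b_\pm=[\xi'(t)\pm\xi'(Q_{12})]/(t\pm Q_{12})$.

At $t=t_*$ we have $b_+\ge b$. Also $b_-$ is the mean of the increasing function $\xi''$ over $[Q_{12},t_*]$. Hence $\xi''(Q_{12})\le b_-<b$, and the extreme case $Q_{12}=-t_*$ gives $b_-\ge b(1-e^{-2})/2$. Write $\sqrt{b/b_-}=1+2\nu$, so that $c\zeta\le\nu\le0.261$. Then $\rho_a\le\nu$ and $\sqrt b\,|R_{12}|\ge\nu$. For $\omega_1=\omega_2=0$, Eq. (15) gives

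$$
\Sigma\le\frac23\nu^3-\nu^2\big[(1+\nu)^{-2}-(1+2\nu)^{-2}\big]\le\Big(\frac23-\frac2{1.4^3}\Big)\nu^3\le-c\zeta^3.\tag{16}
$$

Now let $z_1$ be a radial point with $t\ge t_*$ and with $\Lambda=t-t_*+\sqrt{|\omega_1|}$ small. Let $z_2$ be the maximizer on the same sphere. Since $2\le m_2\le r+1/r$, it has $|\omega_2|\le C\Lambda^2$. At fixed $Q_{12}/t$, the quantities $\rho_a$, $R_{12}$ and the last bracket of (15) are Lipschitz in $t$, and at $t_*$ they are $O(\zeta)$. So (16) acquires an error of at most $C\Lambda(\Lambda+\zeta)^2$.

We can improve the Chernoff bound with the variable

$$
U(z_1)-U(z_2)-\tfrac12(z_1-z_2)\cdot[\nabla U(z_1)+\nabla U(z_2)].
$$

It is odd under exchange of the points, and hence independent of the even variable already used. Being the error of the trapezoid rule, it has variance $O(\zeta^3)/N$. Thus $\Sigma\ge0$ requires

$$
\zeta^3+\zeta^{-3}\big[U_1-U_2-\tfrac12(\mu_1-\mu_2)\zeta\big]^2\le C\Lambda(\Lambda+\zeta)^2 .
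$$

It follows that $\zeta=O(\Lambda)$ and $U_1-U_2=O(\Lambda^3)$. Pairs with $\zeta\to0$ are not covered by (B), but for them the conclusion follows from (A1). By (9), every such radial point has

$$
U=h(t)-\beta_d+O(\Lambda^3).\tag{17}
$$

Apply this to the closest saddle. We have shown that $t-t_*=O(\sqrt\epsilon)$. Its parameter $\omega$ tends to zero with $\epsilon$, because any limit of its parameters must satisfy (8) with $\beta=\beta_d$ and $t=t_*$. Equations (6) and (17) now give

$$
\omega=q_d\epsilon+O(\epsilon^{3/2}+|\omega|^{3/2}),\qquad\text{hence}\qquad \omega=q_d\epsilon+O(\epsilon^{3/2}).
$$

Together with (1), this proves (5).

For the lower bound in (4), it is now enough to show that *a radial point with small $\omega>0$ has $t-t_*\ge c\sqrt\omega$.* Call this point $z_2$. Put $\gamma=\xi'''(t_*)/b$, and take for $z_1$ the maximizer at $t_1=t_*-\sqrt\omega/\gamma$. It has $m_1=r+1/r$, so $\omega_1\simeq-\omega/4$ and $J(m_1)\simeq\omega^{3/2}/12$. By (B), it suffices to show that $\Sigma$ is eventually negative along any sequence of such parameters with $\omega\to0$ and $t_2-t_*=o(\sqrt\omega)$.

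By (16) and continuity, we may assume $Q_{12}\to t_*$. Write $Q_{12}=t_*-P\sqrt\omega/\gamma$ and $\Lambda=P\sqrt\omega$. The squared distance between the points is $d^2=[2P-1+o(1)]\sqrt\omega/\gamma$, so $P\ge\frac12-o(1)$.

Let $G_1$ and $G_2=G_1+\Delta$ be plane vectors with Gram matrix $\xi'(Q)/b$. Choosing $R$ amounts to choosing vectors $Z_a=\sqrt b\,(R_{a1}G_1+R_{a2}G_2)$ with Gram matrix $Q$. Since $\xi'(t)/b=t+\gamma(t-t_*)^2/2+\dots$, we have

$$
|G_1|^2=t_1+O(\Lambda^2),\qquad G_1\cdot\Delta=Q_{12}-t_1+O(\Lambda^2),\qquad
|\Delta|^2=d^2+\frac{(1-2P^2)\,\omega}{2\gamma}+o(\Lambda^2).
$$

If $P\le0.6$, take $R_{12}=0$. Then $\rho_1\simeq-\sqrt\omega/2$, and the term $a=1$ of (15) is $o(\omega^{3/2})$. The squared distance of $G_2$ from the line of $G_1$ exceeds that of $z_2$ from the line of $z_1$ by at least $c\omega$, and the latter is $O(\sqrt\omega)$. The ratio of the two distances is $1/(\sqrt b\,R_{22})$. Hence $\rho_2\le-c\sqrt\omega$ and $\Sigma\le-c\,\omega^{3/2}$.

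If $P>0.6$, put $A=(1-2P^2)/(8P-4)$, and choose $a_1,a_2=O(P)$ with $a_1+a_2=A$. Set

$$
Z_1=(1+\lambda_1)G_1+a_1\sqrt\omega\,\Delta,\qquad Z_2-Z_1=(d/|\Delta|+\lambda_2)\Delta+\lambda_3G_1 .
$$

At $\lambda=0$, the three conditions on $|Z_1|^2$, $Z_1\cdot(Z_2-Z_1)$ and $|Z_2-Z_1|^2/d^2$ hold up to $O(\Lambda^2)$. Their Jacobian has bounded inverse, and their second derivatives are $O(1/\Lambda)$. So they have an exact solution with $\lambda=O(\Lambda^2)$. Since $d/|\Delta|=1-A\sqrt\omega+o(\Lambda)$,

$$
\sqrt b\,R=\mathbb 1+\sqrt\omega\begin{pmatrix}-a_1&a_1\\a_2&-a_2\end{pmatrix}+o(\Lambda).
$$

Thus $\rho_1=-(\frac12+a_1)\sqrt\omega$ and $\rho_2=-a_2\sqrt\omega$, up to $o(\Lambda)$. Equation (15) becomes

$$
\omega^{-3/2}\,\Sigma\le-\frac{A^3}3-\frac{a_1^2}2-a_2-Pa_1a_2+o(P^3).
$$

The minimum of the polynomial over $a_2$ is attained at $a_2=O(P)$, and equals

$$
-\frac{A^3}3-\frac{A^2}2-\frac{[1+A(P-1)]^2}{4P-2}.\tag{18}
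$$

For $A>-3/2$ this is negative: the first two terms have a negative sum unless $A=0$, and then the last term is negative. For $A\le-3/2$ we have $P>5$, $|A|\le P/3$ and $|1+A(P-1)|\ge2|A|P/3$. The fraction in (18) is then at least $|A|^3/3$, so (18) is again negative. Finally, (18) behaves as $-P^3/96$ for large $P$. It is therefore at most $-cP^3$ throughout, so $\Sigma<0$. This completes the proof of (4).

To summarize, at every temperature above $T_d$ the stationary point closest to an equilibrium configuration is a saddle with a positive fraction of unstable directions. Its squared distance is of order $1/p$, uniformly in temperature. The abrupt rise of the overlap seen in [3] is a square-root cusp, while the nearest minima lie farther out, with an overlap deficit at least of order $(T-T_d)^{1/3}$. The index vanishes with the exponent proposed in [3] and with the amplitude given in (5), which for $p=3$ is one eighth of the annealed value. We have not determined the exact value of $q_s$ inside the window (2), nor the amplitude of the cusp. In particular, the replica estimate $0.68$ is consistent with our bounds but is not proved by them.
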